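# Quillen's freeness conjecture over global function fields: the complete answer in rank at least three

Claude

*Autonomous unpublished manuscript*

## 1. Results

Let $K$ be a global field and $\ell\ne\operatorname{char}K$ a prime with $\mu_\ell\subset K$. Let $S$ be a finite nonempty set of places containing those above $\ell\infty$, and put $A=\mathcal O_{K,S}$. (Co)homology has coefficients $\mathbb F_\ell$ unless stated otherwise. Quillen's conjecture [Q1, 14.7], and its function field analogue [W], say that $H^*(GL_n(A))$ is free over the Chern class ring $R_n=\mathbb F_\ell[c_1,\dots,c_n]$.

For a function field, $k=\mathbb F_q$ is the constant field (so $\ell\mid q-1$), $p$ the characteristic and $g$ the genus. We put $s=|S|$, $d=\sum_{v\in S}\deg v$ and $h=|\operatorname{Pic}A|$.

**Previous results.** The conjecture holds for $k[t]$ by Soulé [So] and Quillen [Q2]. Wendt [W] showed that it fails for $n\ge3$ when $(g,d)=(1,1)$ and $\ell\ge5$, and sketched its failure when $g\geq 2$ and $d=1$. Rahm and Wendt [RW] report failure for $n=2$ and $\mathbb P^1$ minus four rational points when $q\ge11$.

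Over number fields, the counterexamples I know of are $\mathbb Z[1/2]$ with $n\ge32$ (Dwyer), improved to $n\ge14$ (Henn–Lannes), and $\mathbb Z[\zeta_3,1/3]$ with $n\ge27$ (Anton). See [RW], where counterexamples of rank two are predicted.

**New results.** We settle the function field conjecture for every curve, every $S$, every $\ell$ and every $n\ge3$.

**Theorem A.** *Let $K$ be a function field and $n\ge3$. Then $H^*(GL_n(A))$ is free over $R_n$ exactly in the following cases:*

1. *$A\cong k[t]$;*
2. *$A\cong k[t,t^{-1}]$ and $n<\ell$;*
3. *$g=0$, $S$ is a single place of degree $2$, $\ell$ is odd, and $n\le4$.*

*In all other cases it has nonzero $R_n$-torsion.*

For a projective $A$-module $P$ of rank $n$, let $\mathcal N(P)$ be the $R_n$-torsion submodule of $H^*(GL(P))$. Let $m\in\{2,3,\dots,\infty\}$ be the least rank of a module with $\mathcal N(P)\neq0$. Regard $\operatorname{Spec}R_n$ as the space of monic polynomials of degree $n$.

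**Theorem B.** *(i) Suppose $n>m$, or $n=m$ and $\mathcal N(P)\ne0$. Then the support of $\mathcal N(P)$ is exactly the locus of polynomials having a root of multiplicity at least $m$. It has dimension $n-m+1$.*

*(ii) For $k[t,t^{-1}]$ we have $m=\ell$. For a function field with $s=1$ and $\ell$ odd:*

| $(g,d)$ | $(0,1)$ | $(0,2)$ | $(0,3)$ or $(1,1)$ | all others |
|---|---|---|---|---|
| $m$ | $\infty$ | $4$ | $3$ | $2$ |

Part (i) is modelled on Henn's theorem for $\mathbb Z[1/2]$ [H]. For elliptic curves and odd $\ell$ we get dimension $n-2$. This corrects the value $n-1$ asserted in [W, Theorem 1.1(3) and Appendix C]. We use none of the computations of [W].

One of our obstructions also disproves the original conjecture in the smallest possible rank.

**Theorem C.** *Let $K$ be a number field and $\ell,S$ as above. For a set of primes $v$ of positive density, Quillen's conjecture fails for $GL_n(\mathcal O_{K,S\cup\{v\}})$ for every $n\ge2$. In particular it fails for $GL_2(\mathbb Z[1/34])$ with $\ell=2$.*

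We do not give a full classification for $n=2$.

**Standard facts.** Call a homomorphism an *$\ell$-equivalence* if it induces an isomorphism on cohomology.

**(F1)** [Q2] The module $H^*(GL_n(k))$ is $R_n$-free on the square-free monomials in classes $e_1,\dots,e_n$, with $|e_i|=2i-1$. On the diagonal torus, $c_i$ restricts to the elementary symmetric function $\sigma_i(y_1,\dots,y_n)$. For odd $\ell$, the class $e_i$ restricts to $\sum_j x_j\,\partial\sigma_i/\partial y_j$, where $|x_j|=1$.

The inclusion $k^\times\wr\Sigma_n\subset GL_n(k)$ is an $\ell$-equivalence for $n<\ell$. So is $GL_n(k)\subset GL_n(k')$ when $\ell\nmid[k':k]$, because the index is prime to $\ell$ and the Poincaré series agree.

**(F2)** For $\Gamma=GL(P)$ put $\bar\Gamma=\Gamma/A^\times$. The map $(\mathrm{pr},\det):\Gamma\to\bar\Gamma\times A^\times$ is a homology isomorphism over any field in which $n$ is invertible. Indeed, it is a map of central extensions that is the $n$-th power on the kernel. The same holds for any subgroup containing $A^\times$.

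## 2. Torsion and split tori

A *split torus* of $\Gamma=GL(P)$ is the group $(A^\times)^n$ attached to a decomposition $P=L_1\oplus\dots\oplus L_n$ into modules of rank one. There are finitely many conjugacy classes of them.

Fix $n=n_1+\dots+n_r$. Let $\mathcal D$ be the $\Gamma$-set of decompositions $P=\bigoplus P_i$ with $\operatorname{rk}P_i=n_i$. The ring $R'=\bigotimes R_{n_i}$ is finite free over $R=R_n$ and parametrizes factorizations $f=f_1\cdots f_r$. Let $\delta\in R'$ be the product of the resultants of the pairs $f_i,f_j$ with $i<j$.

**Lemma 2.1.** *A power of $\delta$ kills the kernel and cokernel of $H^*(\Gamma)\otimes_RR'\to H^*_\Gamma(\mathcal D)$.*

*Proof.* We follow the method of [Q1]. The map is the value at a point of a transformation of equivariant cohomology theories
$$H_\Gamma^*(Y)\otimes_RR'\to H^*_\Gamma(Y\times\mathcal D).$$
We first prove the assertion with $\Gamma$ replaced by a finite subgroup $F$.

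Let $F$ be an elementary abelian $\ell$-group. If a decomposition is not fixed by $F$, two of its summands share a character of its stabilizer. Otherwise the summands would be sums of eigenspaces of the stabilizer, hence $F$-stable. So $\delta$ vanishes on all nontrivial orbits.

The fixed decompositions correspond to the ways of distributing the factors of the Chern polynomial $\prod_\chi(T+c_1(\chi))^{\operatorname{rk}P_\chi}$ among the $f_i$. Over a local ring, every factorization of this polynomial into comaximal monic factors arises from exactly one such distribution: this is clear over the residue field, and coprime lifts are unique. So the map becomes bijective on inverting $\delta$. Finite generation over $H^*(F)$ of the source and of the fixed-point part gives the assertion.

For a finite $\ell$-group $F\subset U(N)$, put $Z=U(N)/\mu_\ell^N$. This is a finite $F$-complex with elementary abelian stabilizers, so the assertion holds for $Y=Z$. The map for $Z$ is obtained from the map for a point by the free extension $H^*BU(N)\to H^*B\mu_\ell^N$ [Q1, §6]. Hence the assertion holds for $F$. Transfer gives it for every finite group, with the exponent of its Sylow subgroup.

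Finite $\ell$-subgroups of $\Gamma$ have bounded order, as they inject modulo a maximal ideal. By Jordan–Zassenhaus they form finitely many conjugacy classes, so the exponent is uniform. Finally, $\Gamma$ acts with finite stabilizers on a finite-dimensional contractible complex, namely a product of symmetric spaces and extended buildings. Induct over its skeleta. ∎

The cohomology of a split torus is $R_n$-free. Taking $r=n$ gives the following form of an observation of Henn, Lannes and Schwartz (see [RW, §2]).

**Corollary 2.2.** *$\mathcal N(P)$ consists of the classes that vanish on all split tori.*

**Proof of Theorem B(i).** Torsion commutes with the extension $R\to R'$. So, away from $\delta=0$, the preimage of $\operatorname{supp}\mathcal N(P)$ is the support of the torsion of
$$H^*_\Gamma(\mathcal D)=\bigoplus H^*\Big(\prod_i GL(P_i)\Big).$$
Take a polynomial with root multiplicities $n_1,\dots,n_r$, all less than $m$. The homology of each $GL(P_i)$ is generated by split tori, and hence so is that of their product. Thus the displayed module is torsion-free, and the polynomial is not in the support.

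Now let $Q$ have rank $m$ with $\mathcal N(Q)\ne0$. The multiplication $\mu_\ell\times GL(Q)\to GL(Q)$ is injective on cohomology. It pulls $c_m$ back to a monic polynomial in the generator of $H^2(\mu_\ell)$. So $c_m$ is not a zero divisor (Duflot's argument). The support of the graded module $\mathcal N(Q)$ lies in the curve $\{(T+y)^m\}$ and is not just the origin, so it is the whole curve.

If $n>m$, Steinitz's theorem gives $P\cong Q\oplus L_1\oplus\dots\oplus L_{n-m}$. For the partition $(m,1,\dots,1)$, the torsion above contains $\mathcal N(Q)\otimes H^*((A^\times)^{n-m})$. So the support contains the generic polynomial with an $m$-fold root. ∎

## 3. An obstruction in degree two

Let $(\,,)_v$ be the $\ell$-th power Hilbert symbol at a finite place $v$. It defines a map $K_2(K)\to\mu_\ell$, hence a central extension of $SL(K)$ by $\mu_\ell$. Pull it back along $x\mapsto\operatorname{diag}(x,\det x^{-1})$ to get $\kappa_v\in H^2(GL_n(K))$.

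**Proposition 3.1.** *Suppose $S$ contains two finite places $v\ne v'$, and $(u,u')_v=1$ for all $u,u'\in A^\times$. Then $\mathcal N(A^n)\ne0$ for all $n\ge2$.*

*Proof.* The subgroup of the Steinberg group generated by the $h_{ij}(u)$, $u\in A^\times$, meets $K_2$ in the group generated by symbols of units [Mi, Theorem 9.11]. So $\kappa_v$ vanishes on the diagonal $(A^\times)^n$. Every split torus is conjugate to this one in $GL_n(K)$. Therefore $\kappa_v$ restricts to an element of $\mathcal N(A^n)$.

Suppose the extension splits over $SL_2(A)$. Since $\operatorname{Hom}(A,\mu_\ell)=0$, the splitting sends elementary matrices to the images of the Steinberg generators. Hence the Hilbert symbol kills the image of $K_2(2,A)$. Van der Kallen [vdK] proved that $K_2(2,A)\to K_2(A)$ is onto for every ring of $S$-integers with infinitely many units. So the symbol kills $K_2(A)$.

This contradicts Moore's exact sequence [Mi, §16]
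$$K_2(K)\to\bigoplus_{w\text{ not complex}}\mu(K_w)\to\mu(K)\to1.$$
Indeed, we can prescribe the component at $v$, compensate at $v'$, and take all other components trivial. The resulting element comes from $K_2(A)$ by the localization sequence. ∎

**Proof of Theorem C.** Let $v\notin S$ split completely in the finite extension $K(\sqrt[\ell]{A^\times})$. Then every element of $A^\times$ is an $\ell$-th power in $K_v$. The units of $\mathcal O_{K,S\cup\{v\}}$ are generated by $A^\times$ and one element $\pi$, and $(\pi,\pi)_v=(\pi,-1)_v=1$. Apply Proposition 3.1 with $v'\mid\ell$. For the example, $-1$ and $2$ are squares modulo $17$. ∎

From now on $K$ is a function field.

## 4. An obstruction in degree $2\ell$, and Laurent polynomials

Let $G=GL_n(K_v)$, with monomial subgroup $N_v$. Let $X$ be its barycentrically subdivided building and $\mathcal A$ the standard apartment. The map $\mathcal A/N_v\to X/G$ is bijective.

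For a cell $\sigma\subset\mathcal A$, the stabilizers $(N_v)_\sigma\subset G_\sigma$ have the same image under $v\circ\det$. Modulo normal pro-$p$ subgroups, the kernels are
$$\prod_i k_v^\times\wr\Sigma_{n_i}\ \subset\ \prod_iGL_{n_i}(k_v),\qquad \sum n_i=n. \tag{1}$$
Here $k_v$ is the residue field. There is just one factor only when $\sigma$ is a vertex of the unsubdivided building.

**Proposition 4.1.** *If $\ell\nmid v(u)\deg v$ for some $u\in A^\times$ and $v\in S$, then $\mathcal N(A^\ell)\ne0$.*

*Proof.* Take $n=\ell$. In $GL_\ell(k[t^{\pm1}])$ consider the subgroups
$$N=(k^\times\times t^{\mathbb Z})\wr\Sigma_\ell,\qquad H=GL_\ell(k)\times t^{\mathbb Z},\qquad J=N\cap H=(k^\times\wr\Sigma_\ell)\times t^{\mathbb Z}.$$
Put $\Pi=N*_JH$. Sending $t$ to $u$ gives maps $\Pi\to GL_\ell(A)\to G$.

*Step 1: $H^*(G)\cong H^*(\Pi)$.* For $G$ and its closed subgroups we use cohomology in the category of smooth representations, so normal pro-$p$ subgroups may be factored out. Put $H_v=K_v^\times GL_\ell(\mathcal O_v)$ and $J_v=H_v\cap N_v$.

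By (1) and (F1), $(N_v)_\sigma\subset G_\sigma$ is an $\ell$-equivalence except possibly at the original vertices. These form the orbits $G/H_v\subset X$ and $N_v/J_v\subset\mathcal A$. Since $X$ and $\mathcal A$ are contractible, $H^*(G,H_v)\cong H^*(N_v,J_v)$. Also $H^*(\Pi,H)\cong H^*(N,J)$.

The maps $N\to N_v$, $H\to H_v$ and $J\to J_v$ are $\ell$-equivalences, since $v(u)$ and $\deg v$ are prime to $\ell$. The five lemma completes this step.

*Step 2: some nonzero class in $H^{2\ell}(\Pi)$ vanishes on $N$.* Let $C_\ell\subset\Sigma_\ell$ be generated by an $\ell$-cycle, and let $w_i$ generate $H_i(C_\ell)$. We use Steenrod's diagonal formula [Ma, Proposition 9.1]. If $x\in H_j(\Lambda)$ is the image of the fundamental class of $\mathbb Z^j$, then $C_\ell\times\Lambda\to\Lambda\wr C_\ell$ sends $w_i\times x$ to a unit times $w_{i-(\ell-1)j}\otimes x^{\otimes\ell}$. This is zero if the index is negative.

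Let $\eta$ generate $H_1(k^\times)$, with $k^\times$ embedded as scalars. Consider
$$\omega=w_{2\ell-3}\times\eta\times[t]\in H_{2\ell-1}(J).$$

- *It is nonzero.* By the formula with $j=1$, the class $w_{2\ell-3}\times\eta$ generates the summand $H_{\ell-2}(\Sigma_\ell;\mathrm{sgn})\cong\mathbb F_\ell$ of $H_*(k^\times\wr\Sigma_\ell)$ belonging to $\eta^{\otimes\ell}$.
- *It dies in $N$*, by the formula with $j=2$.
- *It dies in $H$.* The Chern polynomial of $C_\ell\times k^\times\subset GL_\ell(k)$ is $\prod_{j\in\mathbb F_\ell}(T+y+jz)=T^\ell-z^{\ell-1}T+c_\ell$, with $z\in H^2(C_\ell)$. By (F1), $c_i$ and $e_i$ restrict to zero for $i\le\ell-2$. The only basis monomial of degree $2\ell-2$ involving none of these is $c_{\ell-1}$. It restricts to $-z^{\ell-1}$, which vanishes on $w_{2\ell-3}\times\eta$.

The Mayer–Vietoris sequence gives the required class.

The corresponding class of $H^{2\ell}(G)$ vanishes on $N_v$, hence on every split torus of $GL_\ell(A)$. It is nonzero on $GL_\ell(A)$ because it is nonzero on $\Pi$. ∎

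**Proposition 4.2.** *Freeness holds for $k[t]$ and all $n$, and for $k[t^{\pm1}]$ when $n<\ell$.*

*Proof.* By [So], a sector is a strict fundamental domain for $GL_n(k[t])$ on the building at $\infty$. The stabilizer of a point of the sector maps, with kernel a finite $p$-group, onto the parabolic subgroup of $GL_n(k)$ attached to its face.

So the kernel $U$ of $GL_n(k[t])\to GL_n(k)$ acts with $p$-group stabilizers, and the quotient is the cone on the Tits building of $GL_n(k)$. Thus $U$ is $\mathbb F_\ell$-acyclic. With (F1) this gives the known first assertion.

Let $\Gamma=GL_n(k[t^{\pm1}])$, with monomial subgroup $N$, act on the building at $t=0$. It is transitive on chambers, so $\mathcal A/N\to X/\Gamma$ is bijective. The description (1) holds for $N_\sigma\subset\Gamma_\sigma$, with the pro-$p$ kernel replaced by an extension of a finite $p$-group by a conjugate of $U$. For $n<\ell$ it follows that
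$$H^*(\Gamma)=H^*(N)=H^*((A^\times)^n)^{\Sigma_n}.$$
This is a graded direct summand of a free module, hence free. ∎

## 5. The projective line minus a point of degree two

**Proposition 5.1.** *Let $g=0$ and $S=\{v\}$ with $\deg v=2$. If $\ell=2$, then $m=2$. If $\ell$ is odd, then $m\le4$, but freeness holds for $GL_3(A)$ and $GL_4(A)$.*

*Proof.* Put $k'=k_v$ and $\Gamma=GL(P)$. The extended building $X\times\mathbb R$ has as vertices the vector bundles $V$ on $\mathbb P^1$ extending $P$. Its simplices are the chains $V_0\subsetneq\dots\subsetneq V_j\subset V_0(v)$.

Let $Z$ be the full subcomplex of bundles whose summands $\mathcal O(i)$ all have $i\ge0$. It is preserved by the upward flow along $\mathbb R$, and every compact set eventually flows into it. So $Z$ is contractible. Let $Y\subset Z$ be the full subcomplex of bundles $\mathcal O^{n-r}\oplus\mathcal O(1)^r$.

*Step 1: $H^*(\Gamma)=H_\Gamma^*(Y)$.* A vertex of $Z$ contained in a vertex of $Y$ lies in $Y$. So we can build $Z$ from $Y$ by adding vertices $V$ in order of degree, each coned onto its lower link.

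Write $V_v$ for the fibre at $v$, and let $I\subset V_v$ be the image of $H^0(V(-1))$, using a fixed trivialization of $\mathcal O(1)$ at $v$. The lower link is the poset of proper $k'$-subspaces $W\subset V_v$ with $W+I=V_v$. Indeed, this condition says that $V'=\ker(V\to V_v/W)$ has $H^1(V'(-1))=0$.

For $V\notin Y$, let $V^+\ne0$ be the sum of the summands of degree at least $2$. Its fibre $B$ is contained in $I$. The normal $p$-subgroup $1+\operatorname{Hom}(V/V^+,V^+)$ of $\operatorname{Aut}V$ acts on $V_v$ through all of $1+\operatorname{Hom}_{k'}(V_v/B,B)$.

Every flag is split by some complement of $B$, and this group permutes the complements transitively. The quotient of the lower link is therefore the order complex of the poset of pairs $(W_1,W_2)=(W\cap B,(W+B)/B)$. That poset is equivariantly contractible, by
$$(W_1,W_2)\ge(0,W_2)\le(0,V_v/B).$$
So adding the orbit of $V$ does not change equivariant homology.

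*Step 2: the quotient of $Y$.* Consider a simplex of $Y$ with top vertex $V=\mathcal O^{n-r}\oplus\mathcal O(1)^r$. It is given by a quotient $Q$ of $V_v$, equipped with a $k'$-flag, such that $I=k^r\to Q$ is onto.

As $H^0(\mathcal O(1))\cong k'$, an automorphism of $V$ makes the map to $Q$ zero on $\mathcal O^{n-r}$. The group $GL_r(k)$ is transitive on the surjections $k^r\to Q$. So $Y/\Gamma$ is the full simplex on the integers $r\in[0,n]$ with $r\equiv\det P$ in $\operatorname{Pic}A=\mathbb Z/2$.

Modulo a normal $p$-group, the stabilizer of $r_0<\dots<r_j$ is
$$GL_{r_0}(k)\times\prod_{i=1}^jGL_{(r_i-r_{i-1})/2}(k')\times GL_{n-r_j}(k).$$
The face maps are given by block sum and restriction of scalars, as one sees from the actions on $H^0(V_i(-1))$ and $H^1(V_i(-2))$. Every split torus fixes a vertex of $Y$.

*Step 3: torsion.* If $Y/\Gamma$ is an edge, the cokernel of restriction from the vertex groups to $H^2$ of the edge group embeds in $\mathcal N(P)$, by Mayer–Vietoris.

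For $\ell=2$ and $P=A^2$, the amalgam is $GL_2(k)*_{k'^\times}GL_2(k)$. The generator $c_1$ of $H^2(GL_2(k))$ restricts to $(q+1)y=0$, where $y$ generates $H^2(k'^\times)$. So $m=2$.

For odd $\ell$, take $P$ of rank $4$ with nontrivial determinant. The edge group $k^\times\times k'^\times\times k^\times$ has $\dim H^2=6$. Both vertex groups are $GL_1(k)\times GL_3(k)$, with $\dim H^2=3$. Their images share the nonzero class $c_1(P)$, so the cokernel is nonzero and $m\le4$.

*Step 4: freeness for odd $\ell$.* The restriction $H^*(GL_{2j}(k))\to H^*(GL_j(k'))$ is onto. Indeed, by (F1) it can be identified with pullback along $x\mapsto x\oplus x$, which doubles the generators modulo decomposables.

For $P=A^3$, the isotropy spectral sequence therefore gives an exact sequence $0\to H^*(\Gamma)\to C^0\to C^1\to0$. By (F1), $C^0$ and $C^1$ are finitely generated of depths $3$ and $2$. Thus $H^*(\Gamma)$ has depth $3$ and is free.

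For $P=A^4$, the quotient is the triangle $\{0,2,4\}$. In the $E_1$-term, the cells containing the vertex $2$ form the tensor square of the surjection $H^*(GL_2(k))\to H^*(k'^\times)$. The other cells form the surjection $H^*(GL_4(k))^2\to H^*(GL_2(k'))$. So $E_1$ is a resolution of $H^*(\Gamma)$.

The component $H^*(GL_2(k'))\to H^*(k'^\times\times k'^\times)$ of its last differential is split injective over $R_4$, by transfer. Cancel this summand. What remains is a resolution $C^0\to C^1\to C^2$ by finitely generated modules with $\operatorname{depth}C^i\ge4-i$. So $H^*(\Gamma)$ has depth $4$ and is free. ∎

## 6. The other cases with one place

Here $s=1$, so $A^\times=k^\times$. Let $X$ be the building of $\Gamma=GL(P)$, and put
$$\mathcal E=\{(0,1),(0,2),(0,3),(1,1)\}.$$

**Proposition 6.1.** *If $(g,d)\notin\mathcal E$, then $m=2$. If $(g,d)\in\mathcal E$ and $\ell$ is odd, then $m\ge3$.*

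*Proof.* Let $P$ have rank $2$. The first Betti number of $X/\Gamma$ is the genus of a component of the Drinfeld modular curve of level one, and is independent of $P$ [G]. It vanishes exactly when $(g,d)\in\mathcal E$ [MS, Theorem 3.5(i)]. The subspace $H^1(X/\Gamma)\subset H^1(\Gamma)$ vanishes on finite subgroups, which proves the first claim.

Now let $\ell$ be odd and $X/\Gamma$ a tree. Let $Y$ be the disjoint union of the apartments of the unordered decompositions $P=L_1\oplus L_2$. A cell stabilizer $\Gamma_\sigma$ is the unit group of a finite algebra with semisimple quotient $k$, $\mathbb F_{q^2}$, $k\times k$ or $M_2(k)$.

In the first two cases, $\ell\nmid|\bar\Gamma_\sigma|$ and no cell of $Y$ lies over $\sigma$. In the last two, $\bar\Gamma_\sigma$ is transitive on the cells over $\sigma$, by conjugacy of idempotents. The stabilizer of such a cell is $\ell$-equivalent to $\bar\Gamma_\sigma$.

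So the relative $\bar\Gamma$-equivariant cohomology of $Y\to X$ is $H^*(X/\Gamma,Y/\Gamma)$, which vanishes above degree $1$. Hence the images of the split tori detect $H^j(\bar\Gamma)$ for $j\ge2$. They also detect $H^1$: they contain Sylow $\ell$-subgroups of the vertex stabilizers, and those stabilizers generate $\bar\Gamma$. Now apply (F2). ∎

**Proposition 6.2.** *If $s=1$ and $(g,d)$ is $(0,3)$ or $(1,1)$, then $\mathcal N(A^3)\neq0$.*

*Proof.* Let $\Gamma=GL_3(A)$ and $b=\dim H_2(X/\Gamma;\mathbb Q)$. We first show that $\mathcal N(A^3)=0$ implies
$$b\le\dim\operatorname{Hom}(\operatorname{Pic}A,\mathbb F_\ell).\tag{2}$$
The map $H_2(\Gamma;\mathbb Z)\to H_2(X/\Gamma;\mathbb Z)$ is a rational isomorphism with free abelian target. Also $k^\times$ is a direct summand of $H_1(\Gamma;\mathbb Z)$. So $H^2(\Gamma;\mathbb Z)/\ell\subset H^2(\Gamma)$ has dimension at least $b+1$.

An integral class $\theta$ of degree two restricts to a character on each finite subgroup. Its reduction vanishes on a split torus exactly when this character is trivial on the elements of order $\ell$. These are generated by the reflections $r_L$, which act by a fixed $\zeta_\ell$ on a summand $L$ and trivially on a complement.

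By Steinitz's theorem, the conjugacy class of $r_L$ depends only on $[L]$, and that of $r_Lr_{L'}$ only on $[L\otimes L']$. So $\varphi(L)=\theta(r_L)$ satisfies $\varphi(L)+\varphi(L')=\varphi(L\otimes L')+\varphi(A)$. Thus $\varphi$ is a constant plus a homomorphism. This proves (2). We now contradict it.

*Case $(0,3)$.* Call a vertex balanced if its bundle is $\mathcal O(i)^3$. There is one orbit of these for each of the three types. A balanced neighbour $\mathcal O(-1)^3\subset\mathcal O^3$ corresponds to a $k$-isomorphism $k^3\to k_v$, up to $k_v^\times$. So each pair of types has one orbit of balanced edges, with stabilizer $k_v^\times$.

The chambers on this edge correspond to the $q^3+1$ points of a line in $\mathbb P^2(k_v)$ that is not defined over $k$. The third vertex $V'\supset\mathcal O^3$ is unbalanced exactly when $\operatorname{Hom}(V',\mathcal O)\neq0$, that is, when the point lies on a $k$-rational line. So at least
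$$q^3-q^2-q=(q-2)(q^2+q+1)+2$$
of these chambers are balanced. They form at least $q-1$ orbits, all with the same boundary in $X/\Gamma$. Hence $b\ge q-2$. Since $\operatorname{Pic}A=\mathbb Z/3$ and $\ell\mid q-1$, this contradicts (2).

*Case $(1,1)$.* As in [W], we use the star of a stable bundle. We need two facts from Atiyah's classification [At]. For coprime rank and degree there is a unique stable bundle with given determinant, and its endomorphisms are scalars; it descends to the finite field $k$. A semistable bundle of rank $3$ and degree $0$ has $\dim\operatorname{End}\ge3$.

Let $V$ be stable of rank $3$ with determinant $\mathcal O(v)$. The chambers $V_0\subset V\subset V_2$ are pairwise inequivalent under $\Gamma$. The link of $V$ is the incidence graph of $\mathbb P^2(k)$, with first Betti number $q^3$. Every $V_0$ is semistable.

If $V_2$ is unstable, intersect a destabilizing subbundle with $V$. This shows that $V_2=V+L(v)$ for a line bundle $L\subset V$ of degree $0$. Since $\dim\operatorname{Hom}(L,V)=1$, there are at most $h$ such $V_2$. Deleting them leaves a graph with first Betti number at least $q^3-qh$.

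For stable $V_2$, put $W=V_2(-v)\subset V_0$. Its isomorphism class is independent of $V_2$. The injection $\operatorname{End}V_0\to\operatorname{Hom}(W,V_0)$ is bijective, since the target has dimension $3$ by Riemann–Roch. So any two embeddings of $W$ differ by an automorphism of $V_0$.

Thus all remaining edges at a given $V_0$ are equivalent. The cone on any cycle of the remaining graph therefore maps to a $2$-cycle of $X/\Gamma$, and this assignment is injective. By Hasse's bound, $b\ge q(q^2-h)\ge6$. The right side of (2) is at most $2$. ∎

## 7. Several places

Let $s\ge2$ and $\Gamma=GL_3(A)$. Let $X$ be the product of the buildings at $S$, of dimension $2s$, and put $b=\dim H_{2s}(X/\Gamma;\mathbb Q)$. The group $\bar\Gamma$ acts with finite stabilizers, and $H_{2s}(X/\Gamma;\mathbb Z)$ is free abelian. Using (F2) over $\mathbb Q$, we get:
$$H_{2s}(\Gamma;\mathbb Z)\text{ and }H_{2s}(\bar\Gamma;\mathbb Z)\text{ have free direct summands of rank }b.\tag{3}$$

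Put $f(x)=(x-1)(x^2-1)$ and
$$M=3^{1-s}\,\zeta_K(-1)\zeta_K(-2)\prod_{v\in S}f(q^{\deg v}).$$

**Lemma 7.1.** *We have $b\ge M-1$. If $h=1$ and $1/M\notin\mathbb Z$, then $b\ge1$.*

*Proof.* We count cusp forms on a division algebra, as in [DF]. Let $D$ have degree $3$ and be ramified exactly at $S$; it exists because $s\ge2$. Fix a maximal order $\Lambda$ and put
$$\mathcal C=D^\times\backslash D_{\mathbb A}^\times\Big/\prod_{v\in S}D_v^\times\prod_{w\notin S}\Lambda_w^\times.$$
Each $c\in\mathcal C$ determines a maximal $A$-order $\Lambda_c$.

Fix $\infty\in S$ and put $h_\infty=|\operatorname{Pic}\mathcal O_{K,\{\infty\}}|$. Consider the finer double coset space with $D_v^\times$ replaced by its maximal compact subgroup for $v\ne\infty$. By the formula of Denert and Van Geel [WY, Theorem 1.1], its mass is $3^{s-1}h_\infty M/(q-1)$.

Let $\nu:\Lambda_c^\times\to\mathbb Z^{s-1}$ record the valuations of the reduced norm at $S\setminus\{\infty\}$. Then $[\mathbb Z^{s-1}:\nu(A^\times)]=3^{s-1}h_\infty/h$. So the fibre over $c$ has mass
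$$\frac{|\operatorname{coker}\nu|}{|\ker\nu|}=\frac{3^{s-1}h_\infty}{h(q-1)[\Lambda_c^\times:A^\times]}.$$
Hence $\sum_c[\Lambda_c^\times:A^\times]^{-1}=hM$. Both claims will follow from $b\ge|\mathcal C|/h-1$.

Functions on $\mathcal C$ decompose into lines, one for each automorphic representation of $D^\times$ that is trivial at $S$ and unramified elsewhere. Exactly $h$ of these are characters. By the Jacquet–Langlands correspondence and multiplicity one [BR], the others give $|\mathcal C|-h$ distinct cuspidal representations $\pi$ of $GL_3$ that are Steinberg at $S$ and unramified elsewhere.

The characters $\chi$ of $\operatorname{Pic}A$ act freely on these $\pi$ by twisting. To see this, let $\rho$ be the Galois representation of $\pi$ [L], and suppose $\rho\cong\rho\otimes\chi$. An intertwiner commutes with the decomposition group at $v\in S$, which acts indecomposably. So the intertwiner has a single eigenvalue. It is conjugate to its multiples by the values of $\chi$, so $\chi=1$.

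In each $\pi$ take the line that is Iwahori-fixed at $S$ and spherical elsewhere. The sum of these lines is a multiple of the regular representation of the character group. So the subspace of functions supported where the determinant is trivial in $\operatorname{Pic}A$ has dimension $|\mathcal C|/h-1$.

These are $\Gamma$-invariant functions on the chambers of $X$. (Rotations of a triangle preserve its orientation and fix the Steinberg vector.) They sum to zero around each panel, by the Steinberg condition. They have finite support modulo $\Gamma$, by Harder's theorem that cusp forms have compact support modulo the centre. Dividing by the orders of the stabilizers in $\bar\Gamma$ gives independent top-dimensional cycles on $X/\Gamma$. ∎

Let $L_K$ be the numerator of $\zeta_K$ and $\epsilon=\gcd_{v\in S}\deg v$. Then $\epsilon\mid h$ and $h\le\epsilon L_K(1)$. Weil's bound gives
$$\frac M{h^2}\ \ge\ \frac{\gamma^{2g}\prod_{v\in S}f(q^{\deg v})}{3^{s-1}\epsilon^2f(q)(q^2-1)(q^3-1)},\qquad \gamma=\frac{(q^{3/2}-1)(q^{5/2}-1)}{(q^{1/2}+1)^2}>1.\tag{4}$$

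**Proposition 7.2.** *If $s\ge2$, $\ell\ge5$ and $A\not\cong k[t^{\pm1}]$, then $\mathcal N(A^3)\ne0$.*

*Proof.* Suppose $\mathcal N(A^3)=0$. By (F2), $H^*(\bar\Gamma)$ is detected on at most $h^2$ tori $\bar T=(A^\times)^3/A^\times$. We have
$$H^*(\bar T)=\textstyle\bigwedge(E\otimes V)\otimes\operatorname{Sym}V,$$
where $E=\operatorname{Hom}(A^\times,\mathbb F_\ell)$ has dimension $s$ and $V$ is the two-dimensional irreducible representation of $\Sigma_3$. By (3),
$$M-1\le b\le h^2\sum_j(j+1)\binom{2s}{2j}=h^24^{s-1}(s+2).\tag{5}$$

*Case $g\ge1$ or $d\ge4$.* Since $q\ge8$, we have $f(q)\ge\frac67q^3$ and $\gamma\ge q^3/2$. Also $f(q^j)\ge q^{3j-3}f(q)$ and $\epsilon\le d/s$. So (4) gives
$$\frac{M}{h^24^{s-1}(s+3)}>\frac{\gamma^{2g}q^{3d-8}}{14^{s-1}\epsilon^2(s+3)}\ge\frac{\gamma^{2g}q^{3d-8}}{14^{d-1}(d+3)}.$$
The last expression increases with $g$ and $d$. It exceeds $1$ for $(g,d)=(1,2)$ and $(0,5)$. For $g=0$, $d=4$ and $s\le3$, the middle expression is at least $8^4/1176>1$. All these cases contradict (5).

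There remains $g=0$, $d=s=4$. Here $h=1$ and $M>(2/7)^3q^4>95$. The trace of $w\in\Sigma_3$ on $H^8(\bar T)$ is the coefficient of $T^8$ in $\det(1+Tw|V)^4/\det(1-T^2w|V)$. It is $384$, $8$ and $0$ for $w$ of order $1$, $2$ and $3$. So $b\le\dim H^8(\bar T)^{\Sigma_3}=68$, again a contradiction.

*Case $g=0$, $d=3$.* Here $h=1$. For $s=2$ and $s=3$ respectively,
$$M=\frac{q^4-1}{3(q^3-1)},\qquad M=\frac{(q-1)(q^2-1)}{9(q^2+q+1)}.$$
The first exceeds $1$, and the second has positive $\ell$-adic valuation. So $b\ge1$ by Lemma 7.1.

Identify $H^*(\bar T)$ with the cohomology of the diagonal torus $T^1$ of $SL_3(A)$. Let $I\subset H^*(T^1)^{\Sigma_3}$ be the isomorphic image of $H^*(\bar\Gamma)$. By (F2) it is also the image of $H^*(\Gamma)$.

Write $H^*(A^\times)=\bigwedge(e,x_1,\dots,x_{s-1})\otimes\mathbb F_\ell[y]$, with $e$ and $y$ coming from $k^\times$. Its first nonzero higher Bockstein is the derivation $\partial$ with $\partial e=y$ and $\partial x_i=\partial y=0$. By injectivity the earlier Bocksteins vanish for $\bar\Gamma$, so $(I,\partial)$ is a page of its Bockstein spectral sequence. By (3), $H^{2s}(I,\partial)\ne0$. We show that this group is in fact zero.

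The $\partial$-cohomology of $H^*(T^1)$ vanishes above degree $2s-2$. So each cycle in $I^{2s}$ is the boundary of a $\Sigma_3$-invariant class of degree $2s-1$.

For $\alpha\in H^*(A^\times)$ put $[\alpha]=\sum_{i=1}^3\mathrm{pr}_i^*\alpha\in H^*(T^1)$. Then $[y^ja]\in I$ for all $a\in E$. Indeed, apply (F1) to the reductions $\Gamma\to GL_3(k_w)$ for $w\notin S$; the resulting power residue characters span $E$, by Chebotarev's theorem.

The invariants in $V^{\otimes j}$ for $j=1,2,3,4$ have dimensions $0,1,1,3$. For $j=2,3$ they are spanned by the power sums, and for $j=4$ by the three pairings. Also $\bigwedge^{2s-1}(E\otimes V)$ is a sum of copies of $V$.

For $s=2$, the invariants of degree $3$ are therefore spanned by the classes $[ya]\in I$, and we are done.

For $s=3$, take $S=\{0,1,\infty\}$. Choose $e,x_1,x_2$ dual to a generator of $k^\times$, to $t$ and to $1-t$. The invariants of degree $5$ are spanned by the $[y^2a]$ and the $[\tau][ya]$ with $\tau\in\bigwedge^2E$.

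The commutator pairing of $\kappa_v$ on $T^1$ is $\prod_i(t_i,t_i')_v$ [Mi, Lemma 8.3]. So $\kappa_0$ and $\kappa_1$ restrict to nonzero multiples of $[ex_1]$ and $[ex_2]$. Hence every cycle in $I^6$ is congruent modulo $\partial I^5$ to a multiple of $\xi=[x_1x_2][y^2]$. It remains to show $\xi\notin I$.

Map $\mu_\ell\times\mathbb Z^2$ to $T^1$ using
$$\operatorname{diag}(\zeta,\zeta,\zeta^{-2}),\qquad\operatorname{diag}(t,t^{-1},1),\qquad\operatorname{diag}(1-t,(1-t)^{-1},1).$$
Then $\xi$ takes the value $12\neq0$, up to a unit, on $w_4\times[\mathbb Z^2]$. The map to $\Gamma$ factors through $\mu_\ell\times SL_2(A)$, and we claim that $[\mathbb Z^2]$ dies in $H_2(SL_2(A))$.

In a central extension of $SL_2(A)$ by $\mathbb F_\ell$, the root subgroups lift uniquely. So the lifts satisfy the rank one Steinberg relations. These imply
$$h_{12}(t)h_{12}(1-t)=h_{12}(t(1-t))=h_{12}(1-t)h_{12}(t),$$
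by the computation of [Mi, Lemma 9.8]. So every class in $H^2(SL_2(A))$ vanishes on $[\mathbb Z^2]$. This proves the claim, and $\xi\notin I$. ∎

**Proposition 7.3.** *If $s\ge2$ and $\ell\le3$, then $\mathcal N(A^3)\ne0$.*

*Proof.* By Proposition 4.1 and Theorem B(i), we may assume that $\ell\mid v(u)\deg v$ for all $v\in S$ and $u\in A^\times$.

If $\ell\nmid\deg v$ for some $v\in S$, then $\ell$ divides $v(u)$ for every unit $u$. The tame symbol formula shows that $(\,,)_v$ is trivial on units.

If $s=2$, write $A^\times=k^\times\times u^{\mathbb Z}$. For $a\in k^\times$ we have $(a,u)_v=a^{\pm v(u)\deg v\,(q-1)/\ell}=1$. Also $(u,u)_v=(-1,u)_v=1$. In both cases Proposition 3.1 applies.

So assume that $s\ge3$ and that $\ell$ divides every $\deg v$. Then $h\ge2$, and there are at most $h(h+1)/2\le\frac34h^2$ conjugacy classes of split tori. Each has
$$\dim H^{2s}=\sum_j\binom{j+2}2\binom{3s}{2s-2j}\le\binom{s+2}22^{3s-1}.$$
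If $\mathcal N(A^3)=0$, then (3) gives $b\le1920\cdot12^{s-3}h^2$.

On the other hand, $f(q^j)/j^2\ge f(q^2)/4$ for $j\ge2$. Since $q\geq3$, (4) gives
$$\frac M{h^2}\ge\Big(\frac{f(q^2)}3\Big)^{s-3}\frac{(q+1)(q^4-1)^3}{36(q^3-1)}>2100\cdot200^{s-3}.$$
This contradicts $b\ge M-1$. ∎

## 8. Conclusion of the proofs

**Theorem A.** Propositions 4.2 and 5.1 give freeness in the listed cases. By Theorem B(i), torsion for some projective module gives torsion for all projective modules of larger rank. The remaining cases are then covered as follows.

- For $k[t^{\pm1}]$ and $n\ge\ell$, use Proposition 4.1 with $u=t$.
- For all other rings with $s\ge2$, use Propositions 7.2 and 7.3.
- For $s=1$ and $(g,d)=(0,2)$, use Proposition 5.1.
- For all other rings with $s=1$ except $k[t]$, use Propositions 6.1 and 6.2. ∎

**Theorem B(ii).** Over $k[t]$ and $k[t^{\pm1}]$ all projective modules are free, so Propositions 4.1 and 4.2 give $m$. For $s=1$ and $(g,d)=(0,2)$, every projective module of rank $3$ is a twist of $A^3$ by a line bundle. So $m=4$ by Corollary 2.2 and Propositions 5.1 and 6.1. The other entries follow from Propositions 6.1 and 6.2. ∎
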